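\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Isomorphisms of general linear groups]
{Isomorphisms of general linear groups over arbitrary associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $B$ be arbitrary associative rings with identity, and let
$n\geq3$. We determine the restriction to the elementary subgroup of
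every abstract isomorphism from $\GL_n(R)$ onto the unit group of $B$.
This gives a necessary and sufficient condition for
$\GL_n(R)\simeq\GL_m(S)$ whenever $n\geq3$ and $m\geq2$.
It settles the case of degree three without $1/2$, which the theorems
of Golubchik--Mikhalev, Zelmanov, Golubchik, and Petechuk leave open
for noncommutative rings.

Besides ring isomorphisms and anti-isomorphisms, exactly one further
factor occurs, and only in degree three. It replaces the addition of
$R$ by $r+s+\delta rs$, where $\delta$ is a central element of square
zero that annihilates every $r^2-r$. The proof reads $\delta$ from
the image of a finite frame of transvections, removes it, and obtains
matrix units and coefficients from the normalized frame.
\end{abstract}

\maketitle

\section*{Introduction}

Passing from a matrix ring to its group of invertible elements
discards the addition. The isomorphism problem for general linear
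groups asks to what extent the addition can be restored.
Over noncommutative rings the answer is known in degree at least
four, and in degree three when $2$ is invertible.
Between groups of degree two there is no comparable rigidity.

We solve the problem in the remaining case, that of degree three
with no assumption on the rings. Here the usual answer is false,
since even the characteristic of the ring may change, and we find
the exact correction. The argument works in all degrees $n\geq3$,
and it does not assume that the target is a matrix group.

\subsection*{Main results}

Rings are associative and have an identity. We write $B^\times$
for the unit group of $B$, and $E_n(R)$ for the subgroup of
$\GL_n(R)$ generated by the transvections
$x_{ij}(r)=1+rE_{ij}$, $i\ne j$. Throughout, $n\geq3$.
Two kinds of factors enter the statements in addition to ring
isomorphisms.

\smallskip
\noindent\emph{Exceptional factors in degree three.}
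Put $\mathcal E_n(R):=\{0\}$ for $n\geq4$, and
$$
 \mathcal E_3(R):=\{\delta\in Z(R)\mid
     \delta^2=0,\ \ \delta(r^2-r)=0\text{ for all }r\in R\}.
$$
For $\delta\in\mathcal E_n(R)$, let $R_\delta$ be the set $R$ with
its given multiplication and the addition
$$
        r\oplus s:=r+s+\delta rs.
$$
In Section~\ref{sec:exceptional} we check that $R_\delta$ is a ring
and fix an isomorphism
$$
        \Theta_\delta:\GL_n(R)\xrightarrow{\ \sim\ }\GL_n(R_\delta),
        \qquad \Theta_0=\operatorname{id}.
$$
For example, let $R=\F_2[P]$ for a nontrivial finite $2$-group $P$,
and let $\delta$ be the sum of the elements of $P$.
Then $\delta\in\mathcal E_3(R)$, and $R_\delta$ has characteristic four.

\smallskip
\noindent\emph{Graph factors.}
The rings $R$ and $R_\delta$ have the same central idempotents,
with the same complements. For such an idempotent $\epsilon$, put
$$
 A_{\delta,\epsilon}:=
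   M_n(\epsilon R_\delta)\times M_n((1-\epsilon)R_\delta)^{\op}.
$$
The rule $\Gamma_\epsilon(x):=(\epsilon x,(1-\epsilon)x^{-1})$ is an
isomorphism of $\GL_n(R_\delta)$ onto $A_{\delta,\epsilon}^\times$.

\begin{maintheorem}[Elementary groups]
\label{thm:elementary}
Let $R$ and $B$ be rings, let $E_n(R)\leq G\leq\GL_n(R)$ with
$n\geq3$, and let $\varphi:G\to B^\times$ be a group isomorphism.
There are $\delta\in\mathcal E_n(R)$, central idempotents
$\epsilon\in R$ and $h\in B$, and a ring isomorphism
$\Psi:A_{\delta,\epsilon}\to(1-h)B$ such that
$$
 \varphi(x)=(\Psi\circ\Gamma_\epsilon\circ\Theta_\delta)(x)+h
        \qquad(x\in E_n(R)).
$$
The data $\delta,\epsilon,h,\Psi$ are unique, and the unit group of
$hB$ is abelian.
\end{maintheorem}

Some factor $hB$ must be allowed, because $B$ and $B\times\F_2$ have
the same unit group. It disappears when $B$ is a matrix ring.

\begin{maintheorem}[Full groups]
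\label{thm:full}
Let $R$ and $S$ be rings, $n\geq3$, and $m\geq2$. Then
$\GL_n(R)\simeq\GL_m(S)$ if and only if
$M_m(S)\simeq A_{\delta,\epsilon}$ for some
$\delta\in\mathcal E_n(R)$ and some central idempotent $\epsilon\in R$.

Every isomorphism $\varphi:\GL_n(R)\to\GL_m(S)$ factors uniquely as
$$
        \varphi=\Psi\circ\Gamma_\epsilon\circ\Theta_\delta\circ\alpha,
$$
where $\Psi:A_{\delta,\epsilon}\to M_m(S)$ is a ring isomorphism and
$\alpha$ is an automorphism of $\GL_n(R)$ fixing $E_n(R)$ pointwise.
All such products are isomorphisms. If $E_n(R)$ is normal in
$\GL_n(R)$, then $\alpha(x)=\zeta(x)x$ for a homomorphism
$\zeta:\GL_n(R)\to Z(R)^\times$.
\end{maintheorem}

Over a general ring $E_n(R)$ need not be normal \cite{Gerasimov},
and in that case we do not describe $\alpha$ further.
The earlier theorems over general noncommutative rings are likewise
statements about the elementary subgroup. The isomorphism criterion
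in Theorem~\ref{thm:full} is unconditional.

\subsection*{Relation to earlier work}

The problem was solved over fields by Schreier and van der Waerden
\cite{SW} and studied over division rings by Dieudonn\'e
\cite{Dieudonne}. Hua and Reiner \cite{HuaReiner} treated the
integers, O'Meara \cite{OMeara} integral domains, and Waterhouse
\cite{Waterhouse} and Petechuk \cite{PetechukComm} commutative rings
with $1/2$ or in degree at least four. See \cite{HahnOMeara} for
this history and for special classes of noncommutative rings.

For general associative rings, Golubchik and Mikhalev \cite{GM} and
Zelmanov \cite{Zelmanov} proved standardness in degree at least three
when $2$ is invertible. Golubchik \cite{Golubchik} and Petechuk
\cite{PetechukHom} removed the assumption on $2$ in degree at least
four. In these ranges we claim only a new proof.

In degree three without $1/2$, Petechuk \cite{PetechukSL3} found
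nonstandard automorphisms over commutative local rings with residue
field $\F_2$. Li and Li \cite{LiLi} treated isomorphisms of $\GL_3$
over commutative rings. Thus the exceptional phenomenon itself is not
new. To our knowledge, no classification in degree three was available
for general noncommutative rings. It is the new content of
Theorems~\ref{thm:elementary} and~\ref{thm:full}.
The bound $n\geq3$ cannot be lowered: by Cohn \cite{Cohn}, the free
algebras $k[t]$ and $k\langle s,t\rangle$ over a field have
isomorphic groups $\GL_2$.

Our strategy comes from the work of Bunina and Makadiya \cite{BM} on
twisted Chevalley groups over commutative rings; see also
\cite{BMlocal}. They normalize a finite frame of root elements by
uniquely determined data, which may include a nilpotent exceptional
parameter. They verify the annihilator conditions on this parameter,
remove it, and only then recover the coefficients.
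We follow this plan, although none of their theorems is used.

Three other ingredients have earlier sources.
Building square-zero elements of the target from torsion elements,
and testing them against centralizers in the source, is a method of
\cite{GM,Golubchik,PetechukHom}. The particular units in
Section~\ref{sec:unipotence} are modeled on the bicyclic units of
group rings \cite{RitterSehgal}. Lemma~\ref{lem:matrix-units} is a
variant of the Jacobson--Rickart decomposition \cite{JR}.

\subsection*{Idea of the proof}

The \emph{standard frame} is the finite family $(x_{ij}(1))_{i\ne j}$.
In \cite{BM} the frame is normalized after localization at maximal
ideals, which is not available here. Instead, we use the ring
operations of $B$ to form new units from the images of transvections.
Each such unit comes from $G$, where its commutation relations
determine its shape.

\smallskip
\noindent\emph{Unipotence.}
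The centralizer of a transvection normalizes an abelian row subgroup.
Applied to bicyclic units, this gives polynomial identities which
force $\varphi(x_{ij}(r))-1$ to be nilpotent.

\smallskip
\noindent\emph{Normalization of the frame.}
Modulo a central ideal, a unique $\delta\in R$ satisfies
$$
        \bigl(\varphi(x_{13}(1))-1\bigr)^2=\varphi(x_{13}(\delta))-1.
$$
Conjugation by arbitrary transvections shows that
$\delta\in\mathcal E_n(R)$. Composing with $\Theta_\delta^{-1}$
makes this parameter zero.

\smallskip
\noindent\emph{Coefficient recovery.}
A frame with parameter zero yields two orthogonal systems of matrix
units in $B$. The commutator relations give a homomorphism of
coefficients on the first system and an anti-homomorphism on the
second. Centralizers show that together they are bijective.

\smallskip
Section~\ref{sec:preliminaries} contains the centralizer calculations,
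and Section~\ref{sec:exceptional} constructs $\Theta_\delta$.
Sections~\ref{sec:unipotence}--\ref{sec:recovery} carry out the three
steps above, and Section~\ref{sec:classification} deduces the main
theorems. The only nonelementary input is Klein's three-dimensional
representation of the simple group of order $168$.

\section{Preliminaries and unit models}
\label{sec:preliminaries}

We collect the facts about $\GL_n(R)$ that will be transferred to the
target ring, and fix the notation for that transfer.

\subsection{Root subgroups and their centralizers}

With $[x,y]=xyx^{-1}y^{-1}$, we have
$$
        [x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\qquad(i,j,k\text{ distinct}),
$$
and $x_{ij}(r)$ commutes with $x_{kl}(s)$ if $j\ne k$ and $i\ne l$.
Hence $E_n(R)$ is the normal closure in itself of any one $x_{ij}(1)$.
Put $X_{ij}:=x_{ij}(R)$, and let $X:=X_{12}\cdots X_{1n}$ be the
abelian subgroup of the first row.

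The signed permutation matrices of determinant one lie in $E_n(R)$.
For distinct $i,j,l$, one of them conjugates $x_{12}(r)$ to
$x_{ij}(r)$ and $x_{13}(s)$ to $x_{il}(\pm s)$ for all $r,s$.
For $n\geq4$ the sign can be taken to be $+$.
We refer to these conjugations as \emph{Weyl transport}.

\begin{lemma}
\label{lem:centralizers}
Let $x\in\GL_n(R)$.
\begin{enumerate}
\item If $x$ commutes with $x_{13}(1)$, then $x$ normalizes $X$.
\item If $x$ centralizes $X$, then
$x=z\,x_{12}(p_2)\cdots x_{1n}(p_n)$ for unique $z\in Z(R)^\times$
and $p_j\in R$.
\item If $x$ centralizes all $X_{ij}$ with $j\ne1$, or all $X_{ij}$
with $i\ne1$, then $x\in Z(R)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $xE_{1j}=E_{1j}x$ says that the first column and the
$j$th row of $x$ vanish off the diagonal, and that the first and
$j$th diagonal entries agree.
In (1), the first columns of $x$ and $x^{-1}$ therefore vanish off
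the diagonal. Conjugation by $x$ then preserves the conditions
$E_{11}N=N$, $NE_{11}=0$, which define the set $X-1$.

In (2), $x$ is a scalar matrix $z$ plus a matrix in $X-1$, and the same
holds for $x^{-1}$. Thus $z$ is a unit, and commutation with all
$rE_{12}$ makes it central.
In the first case of (3), commutation with $x_{jk}(1)$ for distinct
$j,k\geq2$ gives $p_j=0$. The second case follows by transposition,
with $R^{\op}$ in place of $R$.
\end{proof}

\subsection{Unit models}

\begin{definition}
A \emph{unit model} over $R$ consists of a ring $B$, a group
$E_n(R)\leq G\leq\GL_n(R)$, and an isomorphism $\varphi:G\to B^\times$.
For a unit model we put
$$
 y_{ij}(r):=\varphi(x_{ij}(r)),\qquad
 u_{ij}(r):=y_{ij}(r)-1,\qquad e_{ij}:=u_{ij}(1).
$$
\end{definition}

Let $Z$ be the center of $B^\times$, and let $B_1$ be the subring of
$B$ generated by $B^\times$. Then $Z$ is central in $B_1$.
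By Lemma~\ref{lem:centralizers}(3), a unit commuting with all
$y_{ij}(r)$ belongs to $Z$.

Transposition is an anti-isomorphism $\GL_n(R^{\op})\to\GL_n(R)$.
Thus $x\mapsto\varphi(x^{\mathsf t})$ is a unit model over $R^{\op}$
with target ring $B^{\op}$. We call it the \emph{opposite model}.
In it, the role of $u_{ij}(r)$ is played by $u_{ji}(r)$.

Let $D\subseteq B$ be the commutative subring generated by all
$y_{12}(r)$ and $y_{13}(r)$. For $s\in R$, define automorphisms of $B$ by
$$
 \sigma_s(v):=y_{23}(s)^{-1}v\,y_{23}(s),\qquad
 \tau_s(v):=y_{32}(s)^{-1}v\,y_{32}(s).
$$
They preserve $D$, because
$$
\begin{aligned}
 \sigma_s(y_{12}(r))&=y_{12}(r)y_{13}(rs),&
 \sigma_s(y_{13}(r))&=y_{13}(r),\\
 \tau_s(y_{13}(r))&=y_{13}(r)y_{12}(rs),&
 \tau_s(y_{12}(r))&=y_{12}(r).
\end{aligned}
$$

\begin{lemma}
\label{lem:units-of-D}
Every $v\in D^\times$ has the form $z\,y_{12}(p)y_{13}(q)$ with
$z\in Z$ and $p,q\in R$. For all $s,t\in R$,
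\begin{gather}
 \sigma_s(v)=v\,y_{13}(ps),\qquad \tau_s(v)=v\,y_{12}(qs),
 \label{eq:first-difference}\\
 \sigma_{s+t}(v)\,v=\sigma_s(v)\,\sigma_t(v).
 \label{eq:second-difference}
\end{gather}
\end{lemma}

\begin{proof}
Since $D$ commutes with $\varphi(X)$,
Lemma~\ref{lem:centralizers}(2) applies to $\varphi^{-1}(v)$.
For $j\geq4$ the ring $D$ also commutes with $y_{j2}(1)$, so $p_j=0$.
This gives the form of $v$, and the identities follow from it.
\end{proof}

\section{The exceptional factor in degree three}
\label{sec:exceptional}

In this section $n=3$ and $\delta\in\mathcal E_3(R)$.
The addition of $R_\delta$ imitates the carry in $\Z/4\Z$.
It changes matrix multiplication by a cocycle, which a classical
splitting shows to be a coboundary on invertible matrices of degree
three.

\subsection{The deformed ring}

The ring $R/\Ann(\delta)$ is Boolean. It is therefore commutative,
has $2=0$, and embeds in a product of copies of $\F_2$.
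Consequently $2\delta=0$, and $\delta P(r_1,\ldots,r_l)$ is well defined
for every commutative polynomial $P$ over $\F_2$.
Such an expression vanishes if $P(r_1,\ldots,r_l)$ vanishes under every
homomorphism $R/\Ann(\delta)\to\F_2$.
We call this \emph{local detection}.

\begin{lemma}
\label{lem:deformed-ring}
The set $R_\delta$ is a ring, $\delta\in\mathcal E_3(R_\delta)$,
and $(R_\delta)_\delta=R$.
\end{lemma}

\begin{proof}
The operation $\oplus$ is commutative with neutral element $0$, and
$-r+\delta r$ is the negative of $r$. Both bracketings of a triple
sum give
\begin{equation}
\label{eq:triple-sum}
        r\oplus s\oplus t=r+s+t+\delta(rs+rt+st).
\end{equation}
The distributive laws follow from $\delta trts=\delta trs$ and
$\delta rtst=\delta rst$.
The two additions agree modulo $\delta R$, and
$r\oplus\delta s=r+\delta s$.
Hence $\delta\in\mathcal E_3(R_\delta)$ and
$r\oplus s\oplus\delta rs=r+s$.
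\end{proof}

By \eqref{eq:triple-sum}, the product of matrices $M,N$ in
$M_3(R_\delta)$ is $MN+\delta C(M,N)$, where
$$
        C(M,N)_{ik}:=\sum_{j<l}M_{ij}N_{jk}M_{il}N_{lk}.
$$

\subsection{The exceptional isomorphism}

\begin{lemma}
\label{lem:splitting}
There is a polynomial map $K:M_3(\F_2)\to M_3(\F_2)$ with $K(1)=0$ and
\begin{equation}
\label{eq:coboundary}
 K(MN)=K(M)N+MK(N)+C(M,N)\qquad(M,N\in\GL_3(\F_2)),
\end{equation}
such that each $\kappa_{ij}:=K(x_{ij}(1))x_{ij}(1)^{-1}$ has trace zero.
\end{lemma}

\begin{proof}
The simple group of order $168$ has a faithful three-dimensional
representation over $\mathbb Q(\sqrt{-7})$; see
\cite[Section~1]{Elkies}. Since $-7$ is a square in $\mathbb Q_2$,
the choice of an invariant lattice embeds this group in $\GL_3(\Z_2)$,
where $\Z_2$ denotes the $2$-adic integers.
It meets the pro-$2$ kernel of reduction trivially, so it maps
isomorphically onto the group $\GL_3(\F_2)$ of the same order.
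We obtain a homomorphic section $\iota:\GL_3(\F_2)\to\GL_3(\Z/4\Z)$.

Let $[M]$ be the lift of $M$ with entries $0$ and $1$, and write
$\iota(M)=[M]+2K(M)$. Extend $K$ arbitrarily to $M_3(\F_2)$;
every function on this finite space is polynomial.
Comparing a sum of at most three ones with its residue modulo $2$ gives
$[M][N]=[MN]+2C(M,N)$ modulo $4$. This proves \eqref{eq:coboundary}.
Finally, $\GL_3(\F_2)$ is perfect, so
$1=\det\iota(x_{ij}(1))=1+2\operatorname{tr}\kappa_{ij}$.
\end{proof}

Fix $K$ once and for all, and define
$$
        \Theta_\delta(M):=M+\delta K(M).
$$

\begin{proposition}[Exceptional isomorphisms]
\label{prop:exceptional}
The map $\Theta_\delta$ is an isomorphism $\GL_3(R)\to\GL_3(R_\delta)$.
Its inverse is the corresponding map for the pair $(R_\delta,\delta)$.
Moreover:
\begin{enumerate}
\item $\Theta_\delta$ fixes every matrix congruent to $1$ modulo
$\Ann(\delta)$;
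\item $\Theta_\delta^{-1}(x_{ij}(r))=v\,x_{ij}(r)$ in $\GL_3(R)$, where
$v$ is a product of $E_3(R)$-conjugates of $x_{13}(\delta r)$;
\item $\Theta_\delta(E_3(R))=E_3(R_\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\delta^2=0$, the product of $\Theta_\delta(M)$ and
$\Theta_\delta(N)$ over $R_\delta$ is
$$
        MN+\delta\bigl(K(M)N+MK(N)+C(M,N)\bigr).
$$
For invertible $M,N$ this equals $\Theta_\delta(MN)$, by
\eqref{eq:coboundary} and local detection.
Assertion (1) follows from $K(1)=0$. In particular,
$\Theta_\delta$ is a homomorphism into $\GL_3(R_\delta)$.
The map attached to $(R_\delta,\delta)$ is given by the same formula,
and $2\delta=\delta^2=0$ shows that the two maps are mutually inverse.

Local detection, with $r$ mapping to $0$ or $1$, gives
$$
        \Theta_\delta^{-1}(x_{ij}(r))=(1+\delta r\kappa_{ij})x_{ij}(r).
$$
The matrices of trace zero over $\F_2$ are spanned by the $E_{kl}$
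and the $x_{lk}(1)E_{kl}x_{lk}(1)^{-1}$ with $k\ne l$.
All of these are elementary conjugates of $E_{13}$.
As $\delta^2=0$, this proves (2).
It follows that $\Theta_\delta^{-1}(E_3(R_\delta))\subseteq E_3(R)$,
and exchanging $R$ with $R_\delta$ proves (3).
\end{proof}

\section{Unipotence of the root elements}
\label{sec:unipotence}

We return to an arbitrary unit model of degree $n\geq3$.
We first obtain a polynomial identity for the image of a transvection,
and then exclude its roots other than $1$.

\begin{proposition}
\label{prop:unipotence}
Every $u_{ij}(r)$ is nilpotent.
\end{proposition}

\begin{proof}
Fix $r\in R$, and put $y=y_{12}(r)$ and $y'=y_{13}(r)$.
All the $y_{ij}(r)$ are conjugate to $y$.
Since $X$ is abelian, Lemma~\ref{lem:centralizers}(1) gives
\begin{equation}
\label{eq:test}
 [vyv^{-1},y]=1\quad\text{for every }v\in B^\times
 \text{ commuting with }y_{13}(1).
\end{equation}

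\smallskip
\noindent\emph{A polynomial identity.}
Let $d=\varphi(\operatorname{diag}(-1,1,-1,1,\ldots,1))$.
Then $d^2=1$, $dyd=y^{-1}$, and $d$ commutes with $y_{13}(1)$.
Put $\eta=y-y^{-1}$ and $w=\eta(1+d)$.
From $d\eta=-\eta d$ and $dy-yd=-\eta d$ we obtain
$$
        w^2=0,\qquad wy-yw=-\eta^2d,\qquad wyw=\eta^3(1+d).
$$
Thus $1\pm w$ are units commuting with $y_{13}(1)$, and
$$
        (1\pm w)y(1\mp w)=y-\eta^3-(\eta^3\pm\eta^2)d.
$$
By \eqref{eq:test}, $(\eta^3\pm\eta^2)\eta=0$ for both signs. Hence
$$
        \eta^4=\eta^3,\qquad 2\eta^3=0.
$$
Let $v\in D$ be conjugate to $y$. It follows that
$\pi(v):=(v-v^{-1})^3$ is idempotent, and that a homomorphism $\chi$
from $D$ to a field satisfies one of two alternatives.
Either $\chi(\pi(v))=0$ and $\chi(v)=\pm1$; or $\chi(\pi(v))=1$, the
field has characteristic two, and $\chi(v)$ has order three.

\smallskip
\noindent\emph{Roots of order three.}
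Suppose that the second alternative holds for $y'$, and put
$\omega=\chi(y')$. Then $\chi(y)\in\{1,\omega,\omega^2\}$.
For an integer $k$ we have $\sigma_k(y)=y\,{y'}^k$, so after replacing
$\chi$ by some $\chi\sigma_k$ we may assume that $\chi(y)=1$.
Form the idempotent and the unit
$$
        \pi_0=\pi(y')(1-\pi(y)),\qquad v=1-\pi_0+\pi_0y'\in D^\times.
$$
Then $\chi(\pi_0)=1$, whereas $\chi(\sigma_k(\pi_0))=0$ for $k=1,2$.
Thus $\chi(v)=\omega$ and $\chi(\sigma_1(v))=\chi(\sigma_2(v))=1$.
This contradicts \eqref{eq:second-difference} with $s=t=1$.
Therefore ${y'}^2-1$ lies in every prime ideal of $D$ and is nilpotent.
By conjugacy, so is $y^2-1$.

\smallskip
\noindent\emph{The root $-1$.}
Put $\xi=y_{23}(1)$, so that $\xi^{-1}y\xi=yy'$.
Let $T$ be the ring generated by $y,y',\xi$ and their inverses.
It commutes with $y_{13}(1)$.
The element ${y'}^2-1$ is central in $T$, and $y^2-1$ is central modulo it.
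Hence the ideal $J$ of $T$ generated by these two elements is nilpotent.

Now put $w=(1-y)\xi(1+y)$. Then $w^2\in J$, so $1+w$ is a unit of $T$.
Modulo $J$ we have $yw\equiv-w$ and $wy\equiv w$, and so
$$
        (1+w)y(1+w)^{-1}\equiv y+2w.
$$
Thus \eqref{eq:test} gives $4w\equiv0$.
Since $w=(1-y)(1+{y'}^{-1}y)\xi\equiv(1-y)(1-y')\xi$, we get
$$
        4(1-y)(1-y')\equiv0.
$$
Conjugation by $\xi$ replaces $y$ by $yy'$ and gives
$4(1+y)(1-y')\equiv0$. Adding the two congruences, we find
$(1-y')^4\equiv8(1-y')\equiv0$. Hence $y'-1$ is nilpotent.
\end{proof}

\section{Normalization of the standard frame}
\label{sec:normalization}

We show that one element of $R$ controls the failure of the frame to
satisfy the usual quadratic relations. We then prove that this
element lies in $\mathcal E_n(R)$, and remove it.
The calculations take place modulo a central ideal, which is
eliminated in Section~\ref{sec:recovery}.

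\subsection{A central ideal and a vanishing criterion}

Let $I$ be the ideal of $B_1$ generated by $\varphi(E_n(R))-1$,
or equivalently by all $u_{ij}(r)$. For distinct $i,j,k$, the
commutator relation reads
\begin{equation}
\label{eq:commutator}
 u_{ij}(r)u_{jk}(s)-u_{jk}(s)u_{ij}(r)=u_{ik}(rs)\,y_{jk}(s)\,y_{ij}(r).
\end{equation}
In particular, $I=I^2$. Put
$$
        W:=\{w\in Z(B_1)\mid w\text{ is nilpotent and }wI=0\}.
$$
For $w\in W$ and $b\in B_1$, the element $wb$ is nilpotent and
annihilates $I$ on both sides. So the unit $1+wb$ commutes with all
$y_{ij}(r)$ and lies in $Z$. Hence $W$ is an ideal of $B_1$.

For the rest of this section we compute in $\overline B:=B_1/W$.
Denote the images of $u_{12}(r)$ and $u_{13}(r)$ by $a_r$ and $c_r$,
and put $a=a_1$, $c=c_1$. Thus
$$
 \sigma_s(a_r)=a_r+(1+a_r)c_{rs},\qquad
 \tau_s(c_r)=c_r+(1+c_r)a_{rs}.
$$
Each map $r\mapsto u_{ij}(r)+W$ is injective, since $1+W\subseteq Z$
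and no nontrivial transvection is central.
Let $\mathfrak n$ be the nonunital ring generated by all $a_r$ and $c_r$.
It is commutative, and it is nil by Proposition~\ref{prop:unipotence}.

\begin{lemma}[Vanishing criterion]
\label{lem:vanishing}
For $w\in\mathfrak n$ there are $p,q\in R$ such that
\begin{equation}
\label{eq:coordinates}
 \sigma_s(w)-w=(1+w)c_{ps},\qquad \tau_s(w)-w=(1+w)a_{qs}
        \qquad(s\in R).
\end{equation}
If $w$ is fixed by $\sigma_1$ and $\tau_1$, and $wa=0$ or $wc=0$,
then $w=0$.
\end{lemma}

\begin{proof}
Lift $w$ to a nilpotent $\widetilde w\in D$ and apply
Lemma~\ref{lem:units-of-D} to $1+\widetilde w$.
Then \eqref{eq:first-difference} gives \eqref{eq:coordinates}.
If $w$ is fixed by $\sigma_1$ and $\tau_1$, then $c_p=a_q=0$.
Hence $p=q=0$, and $\widetilde w$ is central in $B_1$.
The units $v\in B^\times$ with $\widetilde w(v-1)\in W$ now form a
normal subgroup. It contains $y_{12}(1)$ or $y_{13}(1)$, and therefore
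$\varphi(E_n(R))$. Thus $\widetilde wI\subseteq W$, and
$\widetilde wI=\widetilde wI^2\subseteq WI=0$.
This means that $\widetilde w\in W$.
\end{proof}

\subsection{The exceptional parameter}

\begin{lemma}
\label{lem:relations}
For all $r,s,t\in R$, the following relations hold in $\overline B$:
\begin{gather}
 c_rc_sc_t=2c_sc_t=0,\qquad a_ra_sa_t=2a_sa_t=0,
 \label{eq:cubic}\\
 2ac_s=a^2c_s=acc_s=0,\qquad ac=a^2+c^2.
 \label{eq:mixed}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda$ be $-1$ or $c_r$. It is fixed by all $\sigma_s$, and
$v=1+\lambda a=(1-\lambda)+\lambda(1+a)$ is the image of a unit of $D$.
Since $1+c_{s+t}=(1+c_s)(1+c_t)$, expansion gives
$$
 \sigma_{s+t}(v)v-\sigma_s(v)\sigma_t(v)
        =\lambda(1-\lambda)(1+a)c_sc_t.
$$
The left side vanishes by \eqref{eq:second-difference}.
As $1+a$ and $1-c_r$ are units, this proves the first half of
\eqref{eq:cubic}. Weyl transport gives the second half.

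We now use Lemma~\ref{lem:vanishing} repeatedly.
The element $2ac_s$ is annihilated by $a$. Under $\sigma_1$ and $\tau_1$
it changes by $2(1+a)cc_s=0$ and $2(1+c_s)aa_s=0$. Hence $2ac_s=0$.
The element $ac^2$ is annihilated by $c$, and changes by
$$
        (1+a)c^3=0\qquad\text{and}\qquad
        2a^2c(1+c)+a^3(1+c)^2=0.
$$
Hence $ac^2=0$, and symmetrically $a^2c=0$. It follows that
$$
        \sigma_1(a^2)=a^2+c^2,\qquad \sigma_1(ac)=ac+c^2.
$$
So $a^2+ac+c^2$ is fixed by $\sigma_1$, and symmetrically by $\tau_1$.
It is annihilated by $a$ and therefore vanishes.
Since $2a^2=2c^2=0$, we get $ac=a^2+c^2$.

Multiplication by $c_s$ gives $acc_s=a^2c_s$.
By \eqref{eq:cubic}, the left side is fixed by $\sigma_1$, and the
right side is fixed by $\tau_1$ and annihilated by $a$.
Thus both sides vanish.
\end{proof}

\begin{proposition}[The parameter of a unit model]
\label{prop:parameter}
There is a unique $\delta\in R$ with $c^2=c_\delta$.
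It belongs to $\mathcal E_n(R)$ and satisfies
\begin{equation}
\label{eq:parameter}
        cc_s=c_s^2=c_{\delta s}\qquad(s\in R).
\end{equation}
The opposite model has the same parameter.
\end{proposition}

\begin{proof}
Apply \eqref{eq:coordinates} to $w=a^2$ and put $\delta=p$.
By \eqref{eq:mixed},
$$
        \sigma_s(a^2)-a^2=(1+a^2)c_{\delta s}=c_{\delta s}.
$$
Computed directly, the left side is $2a(1+a)c_s+(1+a)^2c_s^2=c_s^2$.
Computed from $a^2=ac-c^2$, it is $(1+a)cc_s=cc_s$.
This proves \eqref{eq:parameter}. Uniqueness follows from the
injectivity of $r\mapsto c_r$.

\smallskip
\noindent\emph{The annihilator conditions.}
First, $c_{\delta^2}=cc_\delta=c^3=0$, so $\delta^2=0$.
Next, apply \eqref{eq:coordinates} to $w=ac_s$. For some $p\in R$,
$$
        (1+a)c_sc_t=(1+ac_s)c_{pt}\qquad(t\in R).
$$
By \eqref{eq:mixed} and \eqref{eq:parameter}, $a$ annihilates every
$c_{\delta r}$. Hence multiplication by the units $1+a$ and $1+ac_s$
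fixes every $c_{\delta r}$.
For $t=1$ the displayed identity now gives $c_p=c_{\delta s}$, that is,
$p=\delta s$. For $t=s$ it then gives $c_s^2=c_{\delta s^2}$.
Comparison with \eqref{eq:parameter} yields $\delta s^2=\delta s$.

\smallskip
\noindent\emph{Centrality.}
The opposite model has the same ideal $W$. Let $\delta'$ be its
parameter. Its relation \eqref{eq:parameter} says that
$e_{31}u_{31}(s)=u_{31}(s\delta')$ in $\overline B$.
Weyl transport of \eqref{eq:parameter} in the given model says that
$e_{31}u_{31}(s)=u_{31}(\delta s)$.
Thus $s\delta'=\delta s$ for all $s$. Hence $\delta'=\delta$, and
$\delta$ is central.

\smallskip
\noindent\emph{Degree at least four.}
Let $b$ be the image of $e_{14}$. By Weyl transport, the relations
between $a$ and $c$ in Lemma~\ref{lem:relations} hold for any two of
$a,b,c$. In particular, $acb=(a^2+c^2)b=0$.
Conjugation by $y_{34}(1)^{-1}$ fixes $a$ and sends $c$ to $c+b+cb$.
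Applied to $ac=a^2+c^2$, it gives
$$
        ac+ab=a^2+c^2+b^2.
$$
The left side is $(a^2+c^2)+(a^2+b^2)=c^2+b^2$.
So $a^2=0$. Then also $c^2=0$, and $\delta=0$.
\end{proof}

\subsection{Removal of the exceptional factor}

\begin{proposition}
\label{prop:removal}
If $\varphi$ has parameter $\delta$, then
$\varphi':=\varphi\circ\Theta_\delta^{-1}$, defined on
$\Theta_\delta(G)$, is a unit model over $R_\delta$ with parameter zero.
\end{proposition}

\begin{proof}
We may assume that $n=3$.
By Proposition~\ref{prop:exceptional}(3), $\varphi'$ is a unit model
with the same ideals $I$ and $W$.
Let $c'$ be the image of $\varphi'(x_{13}(1))-1$ in $\overline B$.
By part (2) of that proposition, $1+c'=v(1+c)$, where $v$ is a product
of conjugates of $1+c_\delta=1+c^2$.
The elements annihilated by $2$ form an ideal containing $c^2$.
Hence $2(v-1)=0$ and $2c'=2c$.

Over $R_\delta$, the square of $x_{13}(1)$ is
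$x_{13}(1\oplus1)=x_{13}(2+\delta)$.
This matrix is fixed by $\Theta_\delta^{-1}$, because
$2+\delta\in\Ann(\delta)$. Using \eqref{eq:cubic}, we obtain
$$
        (1+c')^2=(1+c)^2(1+c^2)=1+2c=1+2c'.
$$
Thus ${c'}^2=0$, as required.
\end{proof}

\section{Matrix units and coefficient recovery}
\label{sec:recovery}

We now treat unit models with parameter zero.
The frame provides matrix units in $B$. The relations between the
frame and the other transvections then locate the root subgroups
and determine the coefficient maps.

\subsection{Matrix units from a quadratic frame}

By \emph{matrix units} we mean elements $f_{ij}$, $1\leq i,j\leq n$,
with $f_{ij}f_{jk}=f_{ik}$ and $f_{ij}f_{lk}=0$ for $j\ne l$.
Their diagonal sum need not be $1$.

\begin{lemma}
\label{lem:matrix-units}
Let $n\geq3$, and let elements $e_{ij}$, $i\ne j$, of a ring satisfy
\begin{equation}
\label{eq:quadratic-frame}
\begin{aligned}
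 e_{ij}e_{kl}&=0&&(j\ne k,\ i\ne l),\\
 e_{ij}e_{jk}-e_{jk}e_{ij}&=e_{ik}&&(i,j,k\text{ distinct}).
\end{aligned}
\end{equation}
The ring they generate contains matrix units $(f_{ij})$ and $(g_{ij})$
such that
$$
        f_{ij}g_{kl}=g_{kl}f_{ij}=0,\qquad e_{ij}=f_{ij}-g_{ji}.
$$
In particular, $e_{ij}e_{ji}e_{ij}=e_{ij}$.
\end{lemma}

\begin{proof}
For distinct $i,j,k$, put $f_{ik}=e_{ij}e_{jk}$.
This does not depend on $j$. Indeed, if $l$ is a fourth index, then
$e_{il}e_{jk}=0$, and so
$$
 e_{ij}e_{jk}=(e_{il}e_{lj}-e_{lj}e_{il})e_{jk}
   =e_{il}(e_{lk}+e_{jk}e_{lj})=e_{il}e_{lk}.
$$
We shall define $f_{kk}$ so that, for all $p\ne q$ and all $i,k$,
\begin{equation}
\label{eq:left-action}
 e_{pq}f_{ik}=\begin{cases}f_{pk},&q=i,\\0,&q\ne i.\end{cases}
\end{equation}

\smallskip
\noindent\emph{Off-diagonal elements.}
Let $i\ne k$, and suppose that $q\ne i$.
If $p\ne j$, then $e_{pq}e_{ij}=0$. If $p=j$, then
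$e_{jq}e_{ij}e_{jk}=(e_{ij}e_{jq}-e_{iq})e_{jk}=0$.
For $q=i$ and $p\ne k$, choose $j=p$; then
$$
 e_{pi}e_{ip}e_{pk}=e_{pi}(e_{ik}+e_{pk}e_{ip})=f_{pk}.
$$
The remaining case is the definition $f_{kk}:=e_{ki}f_{ik}$.
It does not depend on $i$, because
$e_{ki}f_{ik}=(e_{kj}e_{ji}-e_{ji}e_{kj})f_{ik}=e_{kj}f_{jk}$.

\smallskip
\noindent\emph{Diagonal elements.}
Write $f_{kk}=e_{ki}f_{ik}$ with $i\notin\{p,k\}$.
If $q\ne k$, then $e_{pq}e_{ki}=0$. If $q=k$, then
$e_{pk}f_{kk}=(e_{pi}+e_{ki}e_{pk})f_{ik}=f_{pk}$.
This proves \eqref{eq:left-action}. Applying it to each factor of
$f_{pq}$ in turn shows that the $f_{ij}$ are matrix units.

\smallskip
\noindent\emph{The second system.}
The family $e'_{ij}=-e_{ji}$ also satisfies \eqref{eq:quadratic-frame}.
It gives matrix units with $g_{ik}=e_{ji}e_{kj}$ for $i\ne k$.
By \eqref{eq:left-action}, $g_{pq}f_{ik}=0$ for $p\ne q$, and then also
for $p=q$. By symmetry, $f_{pq}g_{ik}=0$.
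The second relation in \eqref{eq:quadratic-frame} now reads
$e_{ik}=f_{ik}-g_{ki}$.
\end{proof}

\begin{proposition}
\label{prop:quadratic}
In a unit model with parameter zero, the following hold in $B$:
\begin{gather}
 u_{ij}(r)u_{il}(s)=u_{ji}(r)u_{li}(s)=0\qquad(j,l\ne i),
 \label{eq:rows}\\
 u_{ij}(r)u_{jk}(s)-u_{jk}(s)u_{ij}(r)=u_{ik}(rs)
        \qquad(i,j,k\text{ distinct}).
 \label{eq:bracket}
\end{gather}
Moreover, the elements $e_{ij}$ satisfy \eqref{eq:quadratic-frame}.
\end{proposition}

\begin{proof}
In $\overline B$ we have $cc_s=0$ by \eqref{eq:parameter}, and $aa_s=0$
by Weyl transport. Hence $ac_s$ is fixed by $\sigma_1$ and $\tau_1$,
and Lemma~\ref{lem:vanishing} gives $ac_s=0$.
Using Weyl transport and the opposite model, we conclude that
$$
 e_{ij}u\in W\qquad\text{whenever }u=u_{il}(s)\text{ or }u=u_{lj}(s).
$$

\smallskip
\noindent\emph{Eliminating $W$.}
Among three indices, the conditions $j\ne k$ and $i\ne l$ force
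$i=k$ or $j=l$. Together with \eqref{eq:commutator}, this shows that
the frame on any three indices satisfies \eqref{eq:quadratic-frame}
in $\overline B$. By Lemma~\ref{lem:matrix-units},
$e_{ij}-e_{ij}e_{ji}e_{ij}\in W$.
Since $WI=IW=0$, for $u$ as above we get
$$
        e_{ij}u=e_{ij}e_{ji}(e_{ij}u)=0\qquad\text{in }B.
$$
In particular, $\sigma_t(e_{12})=e_{12}+u_{13}(t)$.
Applying $\sigma_t$ to $e_{12}u_{13}(s)=0$ gives $u_{13}(t)u_{13}(s)=0$.
Applying it next to $e_{12}u_{12}(r)=0$ gives $u_{13}(t)u_{12}(r)=0$.
Weyl transport and the opposite model yield \eqref{eq:rows}, and
\eqref{eq:commutator} reduces to \eqref{eq:bracket}.
Lemma~\ref{lem:matrix-units}, applied to three indices, now gives
$e_{ij}e_{ji}e_{ij}=e_{ij}$ in $B$.

\smallskip
\noindent\emph{Four distinct indices.}
For $n\geq4$ it remains, by Weyl transport, to show that
$w=e_{13}e_{24}$ is zero. Its factors commute, so $w^2=0$.
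Clearly $w$ commutes with $y_{1j}(s)$ for $j\geq3$.
Conjugation by $y_{12}(s)$ multiplies $y_{24}(1)$ by $y_{14}(s)$,
and conjugation by $y_{21}(1)$ multiplies $y_{13}(1)$ by $y_{23}(1)$.
Both conjugations fix $w$, because $e_{13}u_{14}(s)=e_{23}e_{24}=0$.
Thus Lemma~\ref{lem:centralizers}(2) applies to $\varphi^{-1}(1+w)$,
and commutation with $E_{21}$ makes all $p_j$ zero.
So $w$ is central in $B_1$, and
$w=e_{13}e_{31}w=we_{13}e_{31}=0$.
\end{proof}

\subsection{The coefficient maps}

\begin{theorem}[Coefficient recovery]
\label{thm:recovery}
Let $\varphi$ be a unit model over $R$ with parameter zero.
There are unique central idempotents $\epsilon\in R$ and $h\in B$, and
a unique ring isomorphism $\Psi:A_{0,\epsilon}\to(1-h)B$, such that
$$
        \varphi(x)=\Psi(\Gamma_\epsilon(x))+h\qquad(x\in E_n(R)).
$$
The unit group of $hB$ is abelian.
\end{theorem}

\begin{proof}
Take the matrix units of Lemma~\ref{lem:matrix-units}, which lie in
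$B_1$, and put
$$
        f=\sum_if_{ii},\qquad g=\sum_ig_{ii},\qquad h=1-f-g.
$$

\smallskip
\noindent\emph{The root subgroups.}
By \eqref{eq:rows}, $u_{ij}(r)$ is annihilated on both sides by every
$e_{il}=f_{il}-g_{li}$ and every $e_{lj}=f_{lj}-g_{jl}$. Therefore
$$
 u_{ij}(r)=(f_{ii}+g_{jj}+h)\,u_{ij}(r)\,(f_{jj}+g_{ii}+h).
$$
Let $k$ be a third index. With these supports, \eqref{eq:bracket} gives
two expressions:
$$
 u_{ij}(r)=u_{ik}(r)f_{kj}+g_{jk}u_{ik}(r)
          =f_{ik}u_{kj}(r)+u_{kj}(r)g_{ki}.
$$
The first shows that $(f_{ii}+h)u_{ij}(r)(g_{ii}+h)=0$, and the second
that $(g_{jj}+h)u_{ij}(r)(f_{jj}+h)=0$. Hence
\begin{equation}
\label{eq:support}
        u_{ij}(r)\in f_{ii}Bf_{jj}+g_{jj}Bg_{ii}.
\end{equation}

\smallskip
\noindent\emph{The idempotents are central.}
Let $b$ lie in one of $f_{11}Bg_{11}$, $f_{11}Bh$, $hBg_{11}$.
Then $b^2=0$. By \eqref{eq:support}, $b$ is annihilated on both sides
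by every $u_{ij}(r)$ with $j\ne1$.
Lemma~\ref{lem:centralizers}(3) gives $1+b\in Z$.
So $b$ commutes with $f,g,h$, which forces $b=0$.
The sets $g_{11}Bf_{11}$, $hBf_{11}$, $g_{11}Bh$ vanish in the same way,
using the roots with $i\ne1$.
Multiplying by matrix units, we see that all off-diagonal Peirce
components of $B$ relative to $f,g,h$ vanish.
Thus $f,g,h$ are central in $B$.
If $v$ is a unit of $hB$, then $v+f+g$ commutes with all $y_{ij}(r)$
and lies in $Z$. Hence $(hB)^\times$ is abelian.

\smallskip
\noindent\emph{Addition and multiplication.}
Let $C_+$ be the centralizer of the $f_{ij}$ in $fB$, and $C_-$ that of
the $g_{ij}$ in $gB$. Then $fB=M_n(C_+)$ and $gB=M_n(C_-)$.
By \eqref{eq:support},
$$
        u_{ij}(r)=\mu_{ij}(r)f_{ij}-\nu_{ij}(r)g_{ji}
$$
for unique $\mu_{ij}(r)\in C_+$ and $\nu_{ij}(r)\in C_-$.
These maps send $1$ to $1$, and they are additive because
$u_{ij}(r)u_{ij}(s)=0$. Relation \eqref{eq:bracket} becomes
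$$
 \mu_{ik}(rs)=\mu_{ij}(r)\mu_{jk}(s),\qquad
 \nu_{ik}(rs)=\nu_{jk}(s)\nu_{ij}(r).
$$
Taking $r=1$ or $s=1$ shows that the maps do not depend on the indices.
We obtain a ring homomorphism
$$
        (\mu,\nu):R\longrightarrow C_+\times C_-^{\op}.
$$

\smallskip
\noindent\emph{Bijectivity.}
This homomorphism is injective because $\varphi$ is.
Given $b_\pm\in C_\pm$, the unit $v=1+b_+f_{12}-b_-g_{21}$ commutes
with $\varphi(X)$. Write $\varphi^{-1}(v)$ as in
Lemma~\ref{lem:centralizers}(2). Then
$$
        y_{13}(p_2)=[v,y_{23}(1)]=1+b_+f_{13}-b_-g_{31},
$$
so $(b_+,b_-)$ is the image of $p_2$.
Let $\epsilon\in R$ correspond to $(1,0)$, and put
$$
 \Psi(M,N):=\sum_{i,j}\mu(M_{ij})f_{ij}+\sum_{i,j}\nu(N_{ij})g_{ji}.
$$
This is a ring isomorphism $A_{0,\epsilon}\to(1-h)B$.
The required formula holds for all transvections, and hence on $E_n(R)$.

\smallskip
\noindent\emph{Uniqueness.}
Any such data satisfy
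$u_{ij}(r)=\Psi(\epsilon rE_{ij},-(1-\epsilon)rE_{ij})$.
It follows that $f_{ik}=\Psi(\epsilon E_{ik},0)$ and
$g_{ki}=\Psi(0,(1-\epsilon)E_{ik})$, so the frame determines $h$.
Next, $(1-\epsilon)R$ is the set of $r$ with $fu_{12}(r)=0$, which
determines $\epsilon$. Finally, the elements $fu_{ij}(r)$ and
$gu_{ij}(r)$ are the values of $\Psi$ on a set of ring generators.
\end{proof}

\section{The classification and full groups}
\label{sec:classification}

We combine the normalization with coefficient recovery. The only
additional point is that no other exceptional factor can be used.

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
Let $\delta\in\mathcal E_n(R)$ be the parameter of $\varphi$.
By Proposition~\ref{prop:removal}, Theorem~\ref{thm:recovery} applies
to $\varphi\circ\Theta_\delta^{-1}$ over $R_\delta$.
Since $\Theta_\delta(E_n(R))=E_n(R_\delta)$, this gives the asserted
formula, the uniqueness of $\epsilon,h,\Psi$ for this $\delta$, and the
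statement about $hB$.

Suppose that $n=3$ and that a formula of the same kind holds with
$\gamma\in\mathcal E_3(R)$ in place of $\delta$.
Put $\varphi'=\varphi\circ\Theta_\gamma^{-1}$ and
$u'(r)=\varphi'(x_{13}(r))-1$.
Then $u'$ is additive on $R_\gamma$; in particular, $2u'(\gamma)=0$.
By Proposition~\ref{prop:exceptional}(2) for the pair
$(R_\gamma,\gamma)$, we have $1+e_{13}=v(1+u'(1))$, where $v$ is a
product of conjugates of $1+u'(\gamma)$. Hence $2e_{13}=2u'(1)$.
The map $\Theta_\gamma$ fixes $x_{13}(2)$ and $x_{13}(\gamma)$, and the
element $2$ of $R$ equals $1\oplus1\oplus\gamma$. Thus
$$
 (1+e_{13})^2=1+2u'(1)+u'(\gamma)=1+2e_{13}+u_{13}(\gamma).
$$
So $e_{13}^2=u_{13}(\gamma)$, and Proposition~\ref{prop:parameter}
gives $\gamma=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Every ring isomorphism $\Psi:A_{\delta,\epsilon}\to M_m(S)$ gives a group
isomorphism $\Psi\Gamma_\epsilon\Theta_\delta:\GL_n(R)\to\GL_m(S)$.
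Conversely, apply Theorem~\ref{thm:elementary} to $\varphi$ with
$B=M_m(S)$. The ring $hB=M_m(hS)$ has an abelian unit group and
$m\geq2$, so $h=0$. Hence $M_m(S)\simeq A_{\delta,\epsilon}$, and
$\alpha:=(\Psi\Gamma_\epsilon\Theta_\delta)^{-1}\varphi$ fixes $E_n(R)$
pointwise. The restriction of $\varphi$ to $E_n(R)$ determines
$\delta,\epsilon,\Psi$, and therefore also $\alpha$.

If $x$ normalizes $E_n(R)$, then $\alpha(x)$ and $x$ induce the same
conjugation on it. By Lemma~\ref{lem:centralizers}(3),
$\zeta(x):=x^{-1}\alpha(x)$ lies in $Z(R)^\times$.
Centrality of its values makes $\zeta$ a homomorphism on the
normalizer of $E_n(R)$.
\end{proof}

We close with two consequences of allowing an arbitrary target ring.

\begin{corollary}
Let $n\geq3$, and let $R\ne0$ be semiprime or have no quotient
isomorphic to $\F_2$. Let $B$ be a ring without nontrivial central
idempotents. Then $B^\times\simeq\GL_n(R)$ if and only if $B$ is
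isomorphic to $M_n(R)$ or to $M_n(R)^{\op}$.
\end{corollary}

\begin{proof}
A nonzero $\delta\in\mathcal E_3(R)$ generates a nonzero ideal of square
zero, and $R/\Ann(\delta)$ maps onto $\F_2$. Thus $\mathcal E_n(R)=\{0\}$.
In Theorem~\ref{thm:elementary}, the assumption on $B$ gives $h=0$ and
$\epsilon\in\{0,1\}$. The converse is clear.
\end{proof}

\begin{corollary}
For $n\geq3$, the group $E_n(R)$ is isomorphic to the unit group of
some ring if and only if $E_n(R)=\GL_n(R)$.
\end{corollary}

\begin{proof}
Let $\varphi:E_n(R)\to B^\times$ be an isomorphism.
The formula in Theorem~\ref{thm:elementary} extends it to an injective
homomorphism $\GL_n(R)\to B^\times$. As $\varphi$ is already
surjective, $E_n(R)=\GL_n(R)$. For the converse, take $B=M_n(R)$.
\end{proof}

\section*{Use of AI-assisted tools}

This paper was written by an AI system. No step relies on a computer
calculation, and the proofs have not been formally verified or refereed.

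\end{document}
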